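\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hyp}{\textup{(Hyp)}}
\newcommand{\Fold}{\textup{(Fold)}}
\newcommand{\Hopf}{\textup{(Hopf)}}
\newcommand{\Exc}{\textup{(Exc)}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[The Nonlinear Renewal Equation beyond subcriticality]{Sharp rates of convergence for the Nonlinear Renewal Equation beyond the subcritical regime; applications to Hawkes processes}
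\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of a nonlinear renewal equation that eventually remain close to an equilibrium. Duval and Lu\c{c}on proved that they converge, with quantitative rates, under a local subcritical condition. We show that convergence holds at every hyperbolic equilibrium, stable or not. It also holds at nondegenerate critical equilibria of fold or Hopf type, for signed kernels with a finite first moment. Optimal decay exponents and exact asymptotics are obtained. As an application, mean-field Hawkes processes are shown to remain near a linearly stable equilibrium for exponentially long times, and to satisfy a Central Limit Theorem there.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

\subsection{Nonlinear Renewal Equation and mean-field Hawkes processes}
The subject of this article is the long-time behavior of the \emph{Nonlinear Renewal Equation} (NRE)
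\begin{equation}
\label{eq:NRE}
\lambda_t=\Phi\left(\xi_t+\int_0^t h(t-s)\lambda_s\,\rmd s\right),\quad t\geq0.
\end{equation}
Throughout the paper, $\Phi:\R\to[0,\infty)$ is Lipschitz continuous, the memory kernel $h$ is integrable on $[0,\infty)$ and of arbitrary sign, and the source term $\xi$ is a bounded Borel function vanishing at infinity. Equation \eqref{eq:NRE} then has exactly one locally bounded solution \cite[Prop.~2.1]{DL}. We write
\[
\kappa:=\int_0^\infty h(s)\,\rmd s,\qquad H_t:=\int_t^\infty|h(s)|\,\rmd s,
\]
and we call \emph{fixed-point} any solution of $\ell=\Phi(\kappa\ell)$. These are the only possible finite limits of $\lambda$.

The NRE describes large networks of spiking neurons. In the model of \cite{DFH}, the spikes of $N$ neurons are counted by Hawkes processes $Z^{1,N},\dots,Z^{N,N}$, which never jump simultaneously and share the intensity
\begin{equation}
\label{eq:Hawkes}
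\lambda_{N,t}=\Phi\left(\xi_t+\frac1N\sum_{j=1}^N\int_0^{t-}h(t-s)\,\rmd Z^{j,N}_s\right).
\end{equation}
On bounded time intervals, $\lambda_N$ approaches $\lambda$ as $N\to\infty$. The speed at which $\lambda_t$ tends to $\ell$ governs the bias of the estimator $Z^{1,N}_t/t$ of the equilibrium firing rate.

\subsection{Convergence of solutions to the NRE}
\subsubsection{Londen's Theorem}
For monotone kernels there is a global result, which gives no rate. We quote it in the form of \cite[Th.~1.5]{DL}.

\begin{theorem}[\cite{Londen}]
\label{th:Londen}
Let $h$ be bounded, nonnegative and nonincreasing. Let $\Phi$ be $C^1$, with $\kappa\Phi'$ not identically equal to $1$ on any interval. Then every bounded solution of \eqref{eq:NRE} converges to a fixed-point.
\end{theorem}

\subsubsection{The subcritical case}
Our starting point is the main theorem of Duval and Lu\c{c}on, which is local but quantitative.

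\begin{theorem}[{\cite[Th.~2.6]{DL}}]
\label{th:DL}
Let $\Phi$ have a bounded second derivative and let $\ell$ be a fixed-point with
\begin{equation}
\label{eq:subcrit}
\|h\|_1\,|\Phi'(\kappa\ell)|<1.
\end{equation}
If $\lambda$ is bounded and $|\lambda_t-\ell|$ is eventually below an explicit threshold, depending on $\Phi$, $h$, $\ell$ and $\|\lambda\|_\infty$, then $\lambda_t\to\ell$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $\xi_t=O(t^{-a})$ and $H_t=O(t^{-b})$, then $\lambda_t-\ell=O(t^{-a}\vee(\log t)^bt^{-b})$;
\item if $\xi$ and $H$ decay exponentially, then $\lambda_t-\ell=O(e^{-\sqrt t/C})$ for some $C>0$, and the decay is exponential if $h$ has compact support.
\end{enumerate}
\end{theorem}

\subsubsection{Comments and related results}
The linearization of \eqref{eq:NRE} at $\ell$ has the characteristic function
\begin{equation}
\label{eq:D}
D(z):=1-\gamma\,\widehat h(z),\qquad \gamma:=\Phi'(\kappa\ell),\qquad \widehat h(z):=\int e^{-zt}h(t)\,\rmd t.
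\end{equation}
Condition \eqref{eq:subcrit} implies the Paley--Wiener condition
\begin{equation}
\label{eq:PW}
D(z)\neq0\quad\text{whenever }\Re z\geq0.
\end{equation}
Local stability under \eqref{eq:PW} is classical, and so is the use of weighted convolution algebras to obtain rates; see \cite{GLS,JSW}, and \cite{CNW,Ney} for exact asymptotics with positive kernels. Criteria of this type are used for neuronal models in \cite{Cormier}.

These perturbative methods stop working when $D$ vanishes on the imaginary axis. The usual tool is then a center manifold \cite{DvG,FS,MMNN}, whose construction requires an exponentially localized kernel. For kernels with polynomial tails, the closest results we know concern critical Bellman--Harris processes \cite{CN,Goldstein,Vatutin}. There $h$ is a probability density, $\Phi$ is a generating function and the source term has a special form. Fractional equations with absorption have also been treated, by comparison arguments \cite{VZ}. Both settings rely on positivity, which is lost in the presence of inhibition.

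\begin{question}
\label{qu}
Does Theorem~\ref{th:DL} hold without \eqref{eq:subcrit}, in particular at critical fixed-points and for signed kernels with heavy tails? What are the true rates of convergence?
\end{question}

\subsection{Contributions of this paper}
\subsubsection{Convergence and optimal rates}
We attach an \emph{order} $p$ to the fixed-point: $p=1$ if $D$ has no imaginary zero, $p\geq2$ at a fold point, and $p=3$ at a Hopf point. Theorem~\ref{th:main} states that every solution which eventually stays near $\ell$ converges. If $\xi_t=O(t^{-a})$ and $H_t=O(t^{-b})$, it gives
\[
\lambda_t-\ell=O(t^{-\theta}),\qquad \theta=\min\left(\frac ap,\ \frac bp,\ \frac1{p-1}\right).
\]
This exponent is optimal, and Theorem~\ref{th:exact} identifies the leading term. Theorem~\ref{th:DL} falls within the case $p=1$, where the logarithm disappears and $e^{-\sqrt t/C}$ becomes an exponential. That case is close to the classical theory; the main novelty lies in the critical cases $p\geq2$.

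The proof does not use an invariant manifold. We cut off the solution before a large time $T$, show that what remains approximately solves an ordinary differential equation, and deduce a contraction between the scales $T$ and $5T$. Some ingredients are borrowed. Applying Wiener's lemma on the whole line to bounded solutions is standard \cite{GLS}. The frequency cut-off used at Hopf points follows the mode filters of \cite{Schneider}, and Lemma~\ref{lem:KO} is an elementary bound of Keller--Osserman type. Fourier multipliers were used in place of center manifolds in \cite{ST}, for the construction of stationary spikes.

\subsubsection{Applications to mean-field Hawkes processes}
Two problems are raised in \cite[\S1.5]{DL}. The first is the long-time stability of \eqref{eq:Hawkes} for general kernels; exponential kernels are treated in \cite{AN}, up to times polynomial in $N$. The second is whether the Central Limit Theorem \cite[Th.~2.23]{DL}, proved for $|\Phi|_{Lip}\|h\|_1<1$ and $t=o(N)$, holds under \eqref{eq:subcrit}. Theorem~\ref{th:Hawkes} solves both problems for deterministic source terms and kernels of bounded variation, under the weaker condition \eqref{eq:PW}. Stability lasts for times exponential in $N$, and the Central Limit Theorem holds for $t=o(N^2)$.

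\subsection{Perspectives}
We do not treat multiple imaginary zeros of $D$, nor the coexistence of several critical frequencies. Critical kernels without a first moment are covered only in the excitatory, attracting case. In contrast with \cite{DL}, the multiplicative constants in our rates are not explicit. The behavior of \eqref{eq:Hawkes} at a critical fixed-point is also left open.

\subsection{Organisation of the paper}
The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:proof_main} proves the main theorem, and Section~\ref{sec:proof_exact} deals with exact asymptotics and optimality. Appendix~\ref{sec:proof_Hawkes} is devoted to Hawkes processes and Appendix~\ref{sec:aux} to auxiliary lemmas.

\section{Main results}
\label{sec:main}

\subsection{The order of a fixed-point}
Fix a fixed-point $\ell$ such that $\Phi$ is differentiable at $\kappa\ell$. Recall \eqref{eq:D} and set
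\[
g(y):=\Phi(\kappa\ell+y)-\ell-\gamma y,\qquad \eta_t:=\xi_t-\ell\int_t^\infty h(s)\,\rmd s,\qquad \bar H_t:=\frac1t\int_0^tH_s\,\rmd s.
\]
The function $\bar H$ is nonincreasing and tends to $0$. It is $O(1/t)$ if $h$ has a finite first moment, that is, if $\int_0^\infty t|h(t)|\,\rmd t<\infty$. The expansions of $g$ below are taken as $y\to0$.

\begin{assumption}
\label{ass:order}
One of the following cases holds. It defines the integer $p$, called the order of $\ell$.
\begin{enumerate}[leftmargin=4em]
\item[\Hyp] The function $D$ has no zero on $i\R$. We set $p=1$.
\item[\Fold] The kernel $h$ has a finite first moment, $0$ is the only zero of $D$ on $i\R$, and $\mu:=\gamma\int_0^\infty th(t)\,\rmd t\neq0$. Moreover $g(y)\sim c(\gamma y)^p$ for some $c\neq0$ and $p\geq2$.
\item[\Hopf] The kernel $h$ has a finite first moment, the zeros of $D$ on $i\R$ are exactly $\pm i\omega$ with $\omega>0$, and $\mu:=\gamma\int_0^\infty te^{-i\omega t}h(t)\,\rmd t\neq0$. Moreover $g(y)=c_2(\gamma y)^2+c_3(\gamma y)^3+o(y^3)$ and $\sigma:=\Re(\Gamma/\mu)\neq0$, where
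\[
\Gamma:=3c_3+2c_2^2\left(\frac2{D(0)}+\frac1{D(2i\omega)}-3\right).
\]
We set $p=3$.
\item[\Exc] The function $\gamma h$ is a probability density and $g(y)\sim c(\gamma y)^p$ for some $c\neq0$ and $p\geq2$. In this case we only consider solutions such that $c(\lambda_t-\ell)^{p-1}\leq0$ for large $t$.
\end{enumerate}
\end{assumption}

Zeros of $D$ in $\{\Re z>0\}$ are allowed, so $\ell$ may be unstable. The condition $\mu\neq0$ says that the imaginary zeros are simple, and $\sigma$ is the first Lyapunov coefficient. Cases \Hyp{} and \Exc{} need no moment of $h$. The sign condition in \Exc{} is automatic when $p$ is odd and $c<0$.

\subsection{Convergence and rates around equilibrium}
Our main result is the following.

\begin{theorem}
\label{th:main}
Under Assumption~\ref{ass:order}, there is $\varepsilon_0>0$, depending only on $(\Phi,h,\ell)$, such that every solution of \eqref{eq:NRE} with
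\begin{equation}
\label{eq:prox}
\limsup_{t\to\infty}|\lambda_t-\ell|<\varepsilon_0
\end{equation}
converges to $\ell$. Such a solution satisfies the following estimates.
\begin{enumerate}[label=(\alph*)]
\item Let $w$ be positive and nonincreasing, with $w(t)=O(w(2t))$. If $|\xi_t|+H_t=O(w(t))$, then $\lambda_t-\ell=O(\Lambda(t))$, where
\begin{equation}
\label{eq:Lambda}
\Lambda(t):=\begin{cases}w(t)&\text{if }p=1,\\ w(t)^{1/p}+\bar H_t^{1/(p-1)}&\text{if }p\geq2.\end{cases}
\end{equation}
\item In particular, if $|\xi_t|+H_t=O(t^{-a})$ with $a>0$, then (with $1/0=\infty$)
\[
\lambda_t-\ell=O(t^{-\theta}),\qquad \theta:=\min\left(\frac ap,\frac1{p-1}\right).
\]
\item If $p=1$ and $|\xi_t|+H_t=O(e^{-at})$ with $a>0$, then $\lambda_t-\ell=O(e^{-a't})$ for every $a'\in(0,a)$ such that $D$ has no zero in $\{-a'\leq\Re z\leq0\}$. All small $a'$ have this property.
\end{enumerate}
\end{theorem}

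\begin{remark}
\label{rem:threshold}
Under the hypotheses of Theorem~\ref{th:DL}, case \Hyp{} holds and one can take
\[
\varepsilon_0=\frac{2(1-|\gamma|\|h\|_1)}{\|\Phi''\|_\infty\|h\|_1^2}.
\]
This does not involve $\|\lambda\|_\infty$, and it exceeds the thresholds allowed in \cite[Th.~2.6]{DL}.
\end{remark}

\subsection{Exact asymptotics and optimality}
When the data behave like powers of $t$, the leading term can be computed.

\begin{theorem}
\label{th:exact}
Suppose that $\lambda_t\to\ell$. In (a) and (b), suppose also that $t^a\eta_t$ and $t^aH_t$ have finite limits, possibly zero, for some $a>0$, and let $\eta_\infty:=\lim t^a\eta_t$.
\begin{enumerate}[label=(\alph*)]
\item In case \Hyp, $t^a(\lambda_t-\ell)\to\gamma\eta_\infty/(1-\gamma\kappa)$.
\item In case \Fold, if $a\leq p/(p-1)$, then $t^{a/p}(\lambda_t-\ell)$ converges to a real root of
\begin{equation}
\label{eq:P}
P(L):=cL^p+\frac{\mu L}{p-1}\,\mathbf 1_{\{a=p/(p-1)\}}+\gamma\eta_\infty.
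\end{equation}
\item In case \Hopf, if $|\xi_t|+H_t=o(t^{-3/2})$, then either $\lambda_t-\ell=o(t^{-1/2})$, or $\sigma<0$ and
\[
\lambda_t-\ell=\sqrt{\frac{2}{|\sigma|t}}\,\big(\cos\vartheta_t+o(1)\big)
\]
for a phase satisfying $\vartheta'_t=\omega+O(1/t)$.
\end{enumerate}
\end{theorem}

The threshold $a=p/(p-1)$ in (b) is the analogue of the one separating the regimes of critical Bellman--Harris processes \cite{Vatutin}. The next result shows that the exponent $a/p$ is attained for every choice of $\Phi$ and $h$.

\begin{proposition}
\label{prop:optimal}
Let $(\Phi,h,\ell)$ be as in Assumption~\ref{ass:order}, with $\gamma\neq0$. Suppose that $H_t=O(t^{-a})$, where $a>0$ and $a(p-1)\leq p$. Then there is a source term $\xi_t=O(t^{-a})$ for which $\lambda_t\to\ell$ and $\limsup t^{a/p}|\lambda_t-\ell|>0$.
\end{proposition}

\begin{remark}
\label{rem:optimal}
\begin{enumerate}[label=(\alph*)]
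\item The exponent $1/(p-1)$ cannot be improved in general. If $h(t)=e^{-t}$, $\xi_t=\xi_0e^{-t}$ and $\gamma=1$, then $\lambda=\Phi(\ell+y)$ with $y'=g(y)$. Nonzero solutions of this equation that tend to $0$ are exactly of order $t^{-1/(p-1)}$.
\item Outside case \Hyp, some condition on $g$ is necessary. If $D(is)=0$ for a real $s$ and $g$ vanishes near $0$, then for small $\varepsilon$ the function $\ell+\varepsilon\cos(st)$ solves \eqref{eq:NRE} with a source term $\xi_t=O(H_t)$; see \eqref{eq:inverse}.
\end{enumerate}
\end{remark}

\subsection{Application: long-time stability and fluctuations of Hawkes processes}
We return to the particle system \eqref{eq:Hawkes}. Here $\Phi$ may have several fixed-points.

\begin{theorem}
\label{th:Hawkes}
Suppose that $\Phi$ is $C^2$ near $\kappa\ell$, that $h$ has bounded variation, that \eqref{eq:PW} holds and that $\lambda_t\to\ell$.
\begin{enumerate}[label=(\alph*)]
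\item There is $C>0$ such that, for all $N\geq1$, $T\geq1$ and $x\in(0,1]$,
\[
\PP\Big(\sup_{t\leq T}|\lambda_{N,t}-\lambda_t|>x\Big)\leq CNT\,e^{-Nx^2/C}.
\]
\item If moreover $|\xi_t|+H_t=o(t^{-1/2})$, then as $t,N\to\infty$ with $t/N^2\to0$,
\[
\left(\frac{Z^{1,N}_{st}-\ell st}{\sqrt t}\right)_{s\in[0,1]}\xrightarrow{\ d\ }\sqrt\ell\,B
\]
in the Skorokhod space, where $B$ is a standard Brownian motion.
\end{enumerate}
\end{theorem}

\section{Particular cases and examples}
\label{sec:examples}

\subsection{The boundary of the subcritical regime}
Suppose that $|\gamma|\|h\|_1=1$. A zero of $D$ with $\Re z\geq0$ forces $e^{-zt}\gamma h(t)=|\gamma h(t)|$ a.e., hence $z=0$ and $\gamma h\geq0$. So either \eqref{eq:PW} holds, or $\gamma h$ is a probability density. In the second situation, the conditions on $D$ and $\mu$ in \Fold{} are automatic as soon as the first moment is finite.

For instance, let $h(t)=2(1+t)^{-3}$, $\gamma=1$, $g(y)\sim cy^2$ and $t^2\xi_t\to\xi_\infty$. Then $\mu=1$, and for any solution satisfying \eqref{eq:prox}, $t(\lambda_t-\ell)$ tends to a root of $cL^2+L+\xi_\infty-\ell$. In particular, no solution satisfies \eqref{eq:prox} when $4c(\xi_\infty-\ell)>1$.

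\subsection{Nonincreasing kernels}
Theorem~\ref{th:main} adds rates to Londen's Theorem, with no proximity or stability assumption.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:Londen}, let $\lambda$ be a bounded solution and $\ell$ its limit. If $\gamma\kappa\neq1$, the estimates of Theorem~\ref{th:main} hold with $p=1$. If $\gamma\kappa=1$, $h$ has a finite first moment and $g(y)\sim c(\gamma y)^p$ with $c\neq0$, they hold with this $p$.
\end{corollary}

\begin{proof}
It is enough to show that $D(is)\neq0$ for $s\neq0$. Write $h(t)=\nu((t,\infty))$ a.e., with $\nu$ a finite positive measure. Then $is\,\widehat h(is)=\int(1-e^{-isr})\,\nu(\rmd r)$. If $D(is)=0$, then $\widehat h(is)$ is real and nonzero. Taking real parts gives $\cos(sr)=1$ for $\nu$-a.e.\ $r$, whence $\widehat h(is)=0$, a contradiction.
\end{proof}

\subsection{The Erlang example}
Let $h(t)=\kappa e^{-t}t^n/n!$, so that $D(z)=1-\gamma\kappa(1+z)^{-n-1}$. The zeros of this function are simple and lie on a circle centered at $-1$. Thus $i\R$ contains no zero, or only $0$, or one conjugate pair, and only the condition on $g$ can fail in Assumption~\ref{ass:order}.

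Take the inhibitory case $n=2$, $\kappa=-1$, $\gamma>0$. Condition \eqref{eq:subcrit} means $\gamma<1$, whereas \eqref{eq:PW} holds for $\gamma<8$ and \Hyp{} for all $\gamma\neq8$. At $\gamma=8$ we find $\omega=\sqrt3$ and $\mu=3/(1+i\sqrt3)$. For $\Phi(x)=1+\tanh(8(x+1))$ and $\ell=1$, we have $c_2=0$ and $\sigma=c_3=-1/3$. The oscillations in Theorem~\ref{th:exact}(c) then have amplitude $\sqrt{6/t}$.

\section{Proof of the convergence results}
\label{sec:proof_main}

Functions on $[0,\infty)$ are extended by $0$ to $\R$. Convolutions are taken on $\R$, and $\|\cdot\|_\infty$ is the supremum over $\R$. We denote by $\cA$ the convolution algebra $\mathbb C\delta_0+L^1(\R)$ and by $\|\cdot\|$ its total variation norm. Set
\[
k:=\gamma h,\qquad \cL f:=f-k*f,\qquad u:=(\lambda-\ell)\mathbf 1_{[0,\infty)},\qquad y:=\eta+h*u.
\]
Equation \eqref{eq:NRE} reads $u=\gamma y+g(y)$. Hence, on $\R$,
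\begin{equation}
\label{eq:Lu}
\cL u=\gamma\eta+g(y),\qquad \cL y=\eta+h*g(y).
\end{equation}
Under \eqref{eq:prox}, $u$ and $y$ are bounded. Define
\begin{gather*}
U_T:=\sup_{t\geq T}|u_t|,\qquad E_T:=\sup_{t\geq T}|\eta_t|+\|u\|_\infty H_T,\\
R_T:=E_T\ \text{ if }p=1,\qquad R_T:=E_T^{1/p}+\bar H_T^{1/(p-1)}\ \text{ if }p\geq2.
\end{gather*}
Note that $R_T\to0$. Theorem~\ref{th:main} rests on the following contraction between scales.

\begin{proposition}
\label{prop:key}
Let Assumption~\ref{ass:order} hold and let $\varepsilon>0$. There are $\rho,C>0$, depending only on $(\varepsilon,\Phi,h,\ell)$, such that $\limsup|u_t|<\rho$ implies
\[
U_{5T}\leq\varepsilon U_T+CR_T\quad\text{for all large }T.
\]
\end{proposition}

\subsection{Preliminary}
Given $T>0$, let $\chi$ be the continuous function equal to $0$ on $(-\infty,2T]$, equal to $1$ on $[3T,\infty)$ and affine in between. Put $\phi:=\chi u$.

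\begin{lemma}
\label{lem:loc}
We have $|y_t|\leq E_T+\|h\|_1U_T$ for $t\geq2T$, and
\[
\|\cL\phi-\chi g(y)\|_\infty\leq|\gamma|\,(E_T+\bar H_TU_T).
\]
\end{lemma}

\begin{proof}
The first bound follows by splitting $\int h(s)u_{t-s}\,\rmd s$ at $s=T$. Next, by \eqref{eq:Lu},
\[
(\cL\phi)_t-\chi_tg(y_t)=\gamma\chi_t\eta_t+\int_0^\infty k(s)(\chi_t-\chi_{t-s})u_{t-s}\,\rmd s.
\]
This vanishes for $t\leq2T$. For $t>2T$, the part $s>T$ of the integral is at most $|\gamma|\|u\|_\infty H_T$. The part $s\leq T$ is at most $|\gamma|U_T\int|h(s)|\min(1,s/T)\,\rmd s=|\gamma|U_T\bar H_T$.
\end{proof}

We shall also use that convolution acts on slowly modulated waves like a multiplication. Let $W\in\cA$ and $s\in\R$, and let $f$ be Lipschitz with $|f|\leq m$ and $|f'-isf|\leq\delta m$ a.e. Then $|f_{t-r}-e^{-isr}f_t|\leq m\min(2,\delta|r|)$, so that
\begin{equation}
\label{eq:slow}
\|W*f-\widehat W(is)f\|_\infty\leq m\int\min(2,\delta|r|)\,|W|(\rmd r).
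\end{equation}
The integral tends to $0$ with $\delta$, by dominated convergence.

\subsection{Proof of Proposition~\ref{prop:key}}
\subsubsection{The hyperbolic case}
By Lemma~\ref{lem:Wiener}(a), $\delta_0-k$ has an inverse $W\in\cA$. Thus $\phi=W*\cL\phi$, and Lemma~\ref{lem:loc} gives
\[
U_{3T}\leq\|\phi\|_\infty\leq\|W\|\Big(\sup_{|x|\leq E_T+\|h\|_1U_T}|g(x)|+|\gamma|E_T+|\gamma|\bar H_TU_T\Big).
\]
Since $g(x)=o(x)$, $E_T\to0$ and $\bar H_T\to0$, the result follows for $\rho$ small enough.

\subsubsection{Normalization in the critical cases}
Let now $p\geq2$, so that $\gamma\neq0$ and $\|h\|_1>0$. Let $\rho\in(0,1)$, suppose that $\limsup|u_t|<\rho$, and set
\[
M:=U_T+R_T/\rho.
\]
Take $T\geq1$ so large that $M<\rho$. It suffices to prove that
\begin{equation}
\label{eq:goal}
U_{5T}=o(M).
\end{equation}
Here and in the rest of this proof, $O(\cdot)$ and $o(\cdot)$ refer to the limit $\rho\to0$. They depend only on $(\Phi,h,\ell)$, and are uniform in $t$, $T$ and $\xi$.

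By definition, $E_T\leq(\rho M)^p$ and $\bar H_T\leq(\rho M)^{p-1}$. As $T\bar H_T\geq\bar H_1>0$, we also have
\begin{equation}
\label{eq:Tlarge}
T^{-1/(p-1)}=O(\rho M).
\end{equation}
Lemma~\ref{lem:loc} shows that $y=O(M)$ on $[2T,\infty)$ and that
\begin{equation}
\label{eq:Lphi}
\cL\phi=\chi g(y)+o(M^p)=O(M^2)\quad\text{on }\R.
\end{equation}
Finally, insert $\gamma y=u-g(y)$ into the expansion of $g$. With $c_3':=c_3-2c_2^2$, we get on $[2T,\infty)$
\begin{equation}
\label{eq:gu}
g(y)=\begin{cases}cu^p+o(M^p)&\text{in cases \Fold{} and \Exc},\\ c_2u^2+c_3'u^3+o(M^3)&\text{in case \Hopf}.\end{cases}
\end{equation}

\subsubsection{The excitatory case}
For large $T$ we have $cu^{p-1}\leq0$ on $[2T,\infty)$. We may assume that $m:=\|\phi\|_\infty>0$. Let $\phi_t\neq0$ and let $e$ be its sign. Since $k$ is a probability density, $e(\cL\phi)_t\geq|\phi_t|-m$. On the other hand, \eqref{eq:Lphi} and \eqref{eq:gu} give
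\[
e(\cL\phi)_t=-|c|\chi_t|u_t|^p+o(M^p)\leq-|c||\phi_t|^p+o(M^p).
\]
Letting $|\phi_t|$ approach $m$, we obtain $|c|m^p=o(M^p)$. This proves \eqref{eq:goal}.

\subsubsection{The fold case}
The following construction serves both in case \Fold, where we put $\omega=0$, and in case \Hopf. Let
\[
K(t):=\mathbf 1_{t\geq0}\int_t^\infty e^{i\omega(t-s)}k(s)\,\rmd s.
\]
Then $|K|\leq|\gamma|H$ is integrable. Since $K(0)=\widehat k(i\omega)=1$, we have $K'=\delta_0+i\omega K-k$ as distributions. Hence, for bounded $f$, the function $K*f$ is Lipschitz and
\begin{equation}
\label{eq:K}
(K*f)'-i\omega K*f=\cL f\ \text{ a.e.},\qquad (z-i\omega)\widehat K(z)=D(z),\qquad \widehat K(i\omega)=\mu.
\end{equation}
The last identity is Fubini's theorem.

In case \Fold, the transform of $\delta_0-k+K$ is $(1+z)\widehat K(z)$. It does not vanish on $i\R$ and tends to $1$ at infinity. By Lemma~\ref{lem:Wiener}(a), $\delta_0-k+K$ has an inverse $W_0\in\cA$, and $\widehat W_0(0)=1/\mu$. Thus, for every bounded $f$,
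\begin{equation}
\label{eq:fold}
f=W_0*\cL f+\mu W_0*v\quad\text{and}\quad\mu v'=\cL f,\qquad\text{where }v:=\mu^{-1}K*f.
\end{equation}
Take $f=\phi$. Then $v=O(M)$ and $v'=O(M^2)$, so \eqref{eq:slow} and \eqref{eq:fold} give $\phi=v+o(M)$ on $\R$. By \eqref{eq:Lphi} and \eqref{eq:gu},
\[
v'=(c/\mu)v^p+o(M^p)\quad\text{a.e. on }[3T,\infty).
\]
Lemma~\ref{lem:KO} and \eqref{eq:Tlarge} yield $v=o(M)$ on $[4T,\infty)$, and \eqref{eq:goal} follows.

\subsubsection{The Hopf case}
Fix a Schwartz function $\psi$ such that $s\mapsto\widehat\psi(is)$ is supported in $I:=[3\omega/4,5\omega/4]$ and equals $1$ near $\omega$. For bounded $f$, define the smooth function $A[f]:=\mu^{-1}K*\psi*f$. By \eqref{eq:K},
\begin{equation}
\label{eq:A}
\mu\big(A[f]'-i\omega A[f]\big)=\psi*\cL f.
\end{equation}

\begin{lemma}
\label{lem:Hopf}
Fix $C_0>0$. Let $M,\delta>0$ and $S\in\R$, and let $f$ be a real function such that
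\[
\|f\|_\infty\leq M,\qquad\|\cL f\|_\infty\leq C_0M^2,\qquad|\cL f-c_2f^2-c_3'f^3|\leq\delta M^3\ \text{ on }[S,\infty).
\]
Let $A=A[f]$. As $(M,\delta)\to0$, uniformly in $f$ and $S$,
\begin{align}
f&=2\Re A+o(M)&&\text{on }\R,\label{eq:Hopf1}\\
A'&=i\omega A+\mu^{-1}\Gamma|A|^2A+o(M^3)&&\text{on }[S+2/M,\infty).\label{eq:Hopf2}
\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1: first order.} We have $A=O(M)$, and $A'-i\omega A=O(M^2)$ by \eqref{eq:A}. So \eqref{eq:slow} gives, for fixed $W\in\cA$ and fixed integers $j,l\geq0$,
\begin{equation}
\label{eq:monomial}
W*(A^j\bar A^l)=\widehat W(i(j-l)\omega)\,A^j\bar A^l+o(M^{j+l})\quad\text{on }\R.
\end{equation}
Write $f=f_1+\bar f_1+f_2$, where $f_1:=\psi*f$, $f_2:=\nu*f$ and $\nu:=\delta_0-\psi-\bar\psi$.

By \eqref{eq:K}, $\widehat K$ does not vanish on $iI$. Lemma~\ref{lem:Wiener}(a) provides $W_1\in\cA$ with $\widehat W_1\widehat K=1$ there. Hence $f_1=\mu W_1*A=A+o(M)$.

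Since $\widehat\nu$ vanishes near $\pm i\omega$, $|D|$ is bounded below on its support in $i\R$. The same lemma provides $W_2\in\cA$ with $\widehat W_2D=\widehat\nu$ on $i\R$. Hence $f_2=W_2*\cL f=O(M^2)$, and \eqref{eq:Hopf1} follows.

\smallskip\noindent
\textit{Step 2: second order.} The difference $\cL f-c_2(A+\bar A)^2$ is $O(M^2)$ on $\R$ and $o(M^2)$ on $[S,\infty)$. Since $|W_2|([1/M,\infty))\to0$, its convolution with $W_2$ is $o(M^2)$ on $[S+1/M,\infty)$. Moreover $\widehat W_2=1/D$ at $0$ and at $\pm2i\omega$. By \eqref{eq:monomial}, $f_2=Q+o(M^2)$ on $[S+1/M,\infty)$, where
\[
Q:=c_2\left(\frac{A^2}{D(2i\omega)}+\frac{2|A|^2}{D(0)}+\frac{\bar A^2}{D(-2i\omega)}\right).
\]

\smallskip\noindent
\textit{Step 3: third order.} Let $F:=2c_2(A+\bar A)Q+c_3'(A+\bar A)^3$. By the first two steps, the difference
\[
\cL f-c_2(f_1+\bar f_1)^2-F
\]
is $O(M^2)$ on $\R$ and $o(M^3)$ on $[S+1/M,\infty)$. Since $\int_{1/M}^\infty|\psi|=o(M)$, its convolution with $\psi$ is $o(M^3)$ on $[S+2/M,\infty)$.

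We claim that $\psi*(f_1+\bar f_1)^2=0$. If $f$ has compact support, the Fourier transform of $(f_1+\bar f_1)^2$ is supported in $\{|s|\leq\omega/2\}\cup\{|s|\geq3\omega/2\}$, which does not meet $I$. The claim extends to bounded $f$ by dominated convergence.

Finally, $\widehat\psi$ equals $1$ at $i\omega$ and $0$ at $-i\omega$ and $\pm3i\omega$. The coefficient of $A^2\bar A$ in $F$ is $\Gamma$. So \eqref{eq:monomial} gives $\psi*F=\Gamma|A|^2A+o(M^3)$, and \eqref{eq:Hopf2} follows from \eqref{eq:A}.
\end{proof}

By \eqref{eq:Lphi} and \eqref{eq:gu}, Lemma~\ref{lem:Hopf} applies to $f=\phi$ with $S=3T$. By \eqref{eq:Tlarge}, $2/M\leq T$ when $\rho$ is small. Therefore
\[
|A|'=\sigma|A|^3+o(M^3)\quad\text{a.e. on }[4T,\infty).
\]
Indeed $|A|'=\Re(\bar AA')/|A|$ where $A\neq0$, and $|A|'=0$ a.e.\ on $\{A=0\}$. Lemma~\ref{lem:KO} and \eqref{eq:Tlarge} give $A=o(M)$ on $[5T,\infty)$. Together with \eqref{eq:Hopf1}, this proves \eqref{eq:goal} and ends the proof of Proposition~\ref{prop:key}.\qed

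\subsection{Proof of Theorem~\ref{th:main}}
\textit{Convergence.} Let $\varepsilon_0$ be the value of $\rho$ given by Proposition~\ref{prop:key} for $\varepsilon=1/2$. Letting $T\to\infty$, we see that $U_\infty:=\limsup|u_t|$ satisfies $U_\infty\leq U_\infty/2$. Hence $u_t\to0$.

In the setting of Remark~\ref{rem:threshold}, the inverse $W$ of $\delta_0-k$ is a Neumann series, of norm at most $(1-|\gamma|\|h\|_1)^{-1}$. From $u=W*(\gamma\eta+g(y))$ we get $U_\infty\leq\frac12\|W\|\|\Phi''\|_\infty\|h\|_1^2U_\infty^2$, which gives the announced threshold.

\medskip\noindent
\textit{Item (a).} As $u_t\to0$, Proposition~\ref{prop:key} now applies with every $\varepsilon$. The function $\Lambda$ is positive and nonincreasing, and $R_T=O(\Lambda(T))$. Since $t\bar H_t$ is nondecreasing and $w(t)=O(w(2t))$, there is $C_1$ with $\Lambda(T)\leq C_1\Lambda(5T)$ for large $T$. Choose $\varepsilon=1/(2C_1)$. For some $C_2$ and $T_0$,
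\[
\frac{U_{5T}}{\Lambda(5T)}\leq\frac12\,\frac{U_T}{\Lambda(T)}+C_2,\qquad T\geq T_0.
\]
The ratio $U_T/\Lambda(T)$ is bounded on $[T_0,5T_0]$, hence on $[T_0,\infty)$ by iteration.

\medskip\noindent
\textit{Item (b).} We have $\bar H_t=O(1/t)$ if $a>1$, and $\bar H_t=O(t^{-a}\log t)$ if $a\leq1$. In both situations
\begin{equation}
\label{eq:Hbar}
\bar H_t=O(t^{-(p-1)\theta}),
\end{equation}
and it remains to apply (a) with $w(t)=t^{-a}$.

\medskip\noindent
\textit{Item (c).} For $a'<a$ we have $\int e^{a't}|h(t)|\,\rmd t<\infty$. In the strip $\{-a'\leq\Re z\leq0\}$, $D$ is continuous and tends to $1$ at infinity, so it has no zero there if $a'$ is small. Let $a'$ be as in the statement. By Lemma~\ref{lem:Wiener}(c), the inverse $W$ of $\delta_0-k$ satisfies $\int(1\vee e^{a't})|W|(\rmd t)<\infty$. Choose $\varepsilon>0$ such that $\nu:=\varepsilon|W|*|h|$ satisfies $\int(1\vee e^{a't})\nu(t)\,\rmd t\leq1/2$.

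Since $y_t\to0$, we have $|g(y_t)|\leq\varepsilon|y_t|+Ce^{-a't}$ on $\R$. By \eqref{eq:Lu}, $y=W*(\eta+h*g(y))$, so that $|y_t|\leq C'e^{-a't}+(\nu*|y|)_t$ on $\R$. Iterating $n$ times gives $|y_t|\leq2C'e^{-a't}+2^{-n}\|y\|_\infty$. We let $n\to\infty$ and use $|u|\leq|\Phi|_{Lip}|y|$.\qed

\section{Proofs of the exact asymptotics and of the optimality}
\label{sec:proof_exact}

\subsection{A technical lemma}
\begin{lemma}
\label{lem:weight}
Let $\theta>0$ and suppose that $z_t:=t^\theta u_t\mathbf 1_{t\geq0}$ is bounded. Let $J\in L^1(0,\infty)$ satisfy
\begin{equation}
\label{eq:far}
t^\theta\int_{t/2}^t|J(s)u_{t-s}|\,\rmd s\to0.
\end{equation}
Then $t^\theta(J*u)_t-(J*z)_t\to0$. Condition \eqref{eq:far} holds for $J=h$ if $t^\theta H_t$ has a finite limit.
\end{lemma}

\begin{proof}
The difference equals $\int_0^tJ(s)(t^\theta-(t-s)^\theta)u_{t-s}\,\rmd s$. For $s\leq t/2$, the integrand is at most $|J(s)|\big((1-s/t)^{-\theta}-1\big)\|z\|_\infty$, and dominated convergence applies. The rest is controlled by \eqref{eq:far}.

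For $J=h$ and fixed $S$, the quantity in \eqref{eq:far} is at most $U_St^\theta H_{t/2}+\|u\|_\infty t^\theta(H_{t-S}-H_t)$. The second term tends to $0$. The first is $O(U_S)$, which is small for large $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}
In (a) and (b), put $\theta=a/p$. By Theorem~\ref{th:main}(b), the function $z$ of Lemma~\ref{lem:weight} is bounded. That lemma shows that $t^\theta y_t$ is bounded and that
\begin{equation}
\label{eq:Lz}
(\cL z)_t=t^\theta(\cL u)_t+o(1).
\end{equation}

\noindent
\textit{Item (a).} By \eqref{eq:Lu} and \eqref{eq:Lz}, $(\cL z)_t\to\gamma\eta_\infty$. Convolving with the inverse of $\delta_0-k$, whose total mass is $1/D(0)$, we get $z_t\to\gamma\eta_\infty/D(0)$.

\medskip\noindent
\textit{Item (b).} By \eqref{eq:Lu},
\begin{equation}
\label{eq:Lu_fold}
(\cL u)_t=t^{-a}\big(\gamma\eta_\infty+cz_t^p+o(1)\big).
\end{equation}
As $\theta<a$, \eqref{eq:Lz} gives $(\cL z)_t\to0$. Apply \eqref{eq:fold} to $f=z$. We have $v_{t-r}-v_t\to0$ for each $r$, so dominated convergence yields $z_t=\mu^{-1}(K*z)_t+o(1)$.

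For $J=K$, the quantity in \eqref{eq:far} is at most $|\gamma|t^\theta H_{t/2}\int_0^t|u_s|\,\rmd s$. If $\theta<1$, this is $O(tH_{t/2})$, which tends to $0$ because $h$ has a finite first moment. If $\theta=1$, then $a=p=2$ and it is $O(t^{-1}\log t)$. Hence $\zeta_t:=\mu^{-1}t^\theta(K*u)_t$ satisfies $\zeta_t=z_t+o(1)$.

Now $a-\theta\leq1$, with equality exactly when $a=p/(p-1)$, in which case $\theta=1/(p-1)$. By \eqref{eq:K} and \eqref{eq:Lu_fold},
\[
\mu\zeta_t'=\frac{\mu\theta}{t}\zeta_t+t^\theta(\cL u)_t=t^{\theta-a}\big(P(\zeta_t)+o(1)\big)\quad\text{a.e.}
\]
Lemma~\ref{lem:ODE} concludes.

\medskip\noindent
\textit{Item (c).} By Theorem~\ref{th:main}(b), $U_T\leq M:=CT^{-1/2}$ for some $C$. Let $\phi=\chi u$ as before, and let $T\to\infty$. Lemma~\ref{lem:loc} gives $\|\cL\phi\|_\infty=O(M^2)$. The function $u-\phi$ is supported in $[0,3T]$, so
\begin{equation}
\label{eq:past}
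\|\cL(u-\phi)\|_\infty=O(1),\qquad \cL(u-\phi)=O(H_T)=o(M^3)\ \text{ on }[4T,\infty).
\end{equation}
By \eqref{eq:Lu}, $\cL u=c_2u^2+c_3'u^3+o(M^3)$ on $[4T,\infty)$. Thus Lemma~\ref{lem:Hopf} applies to $\phi$ with $S=4T$, and its conclusions hold at time $t=5T$.

We transfer them to $A:=A[u]$, which does not depend on $T$. We have $\int_0^{3T}|u_s|\,\rmd s=O(\sqrt T)$ and
\[
|(K*\psi)(s)|\leq|\gamma|\|\psi\|_1H_{s/2}+\|K\|_1\sup_{r\geq s/2}|\psi(r)|=o(1/s).
\]
Hence $A[u-\phi]=o(M)$ at time $5T$. By \eqref{eq:past}, $\psi*\cL(u-\phi)=o(M^3)$ at the same time. In view of \eqref{eq:A}, we obtain $A_t=O(t^{-1/2})$ and
\[
u_t=2\Re A_t+o(t^{-1/2}),\qquad A_t'=i\omega A_t+\mu^{-1}\Gamma|A_t|^2A_t+o(t^{-3/2}).
\]
The bounded function $\zeta_t:=t|A_t|^2$ therefore solves $\zeta_t'=t^{-1}(\zeta_t+2\sigma\zeta_t^2+o(1))$. By Lemma~\ref{lem:ODE}, it tends to $0$ or to $-1/(2\sigma)$. The second limit requires $\sigma<0$. In that case a continuous argument $\vartheta_t$ of $A_t$ satisfies $\vartheta_t'=\Im(A_t'/A_t)=\omega+O(1/t)$.\qed

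\subsection{Proof of Proposition~\ref{prop:optimal}}
We choose the solution first and compute its source term. For any bounded function $y$ on $[0,\infty)$, $\lambda=\Phi(\kappa\ell+y)$ solves \eqref{eq:NRE} with
\begin{equation}
\label{eq:inverse}
\xi_t=\ell\int_t^\infty h(s)\,\rmd s+(\cL y)_t-(h*g(y))_t.
\end{equation}
Let $\theta=a/p$ and $q_t=(1+t)^{-\theta}$. Splitting convolutions at $t/2$ gives two estimates. First, $h*f=O(t^{-a})$ if $f$ is bounded and $O(t^{-a})$. Second, if $f_t=q_t^je^{ist}$ with $j\geq1$ and $s\in\R$, then by \eqref{eq:Hbar}
\[
(h*f)_t-\widehat h(is)f_t=O(H_{t/2}+q_t\bar H_t)=O(t^{-a}).
\]
In cases \Hyp, \Fold{} and \Exc, take $y=\pm q$, with either sign. Both $D(0)y$ and $g(y)$ are $O(t^{-a})$, hence so is $\xi$. In case \Hopf, take
\[
y_t=2q_t\cos(\omega t)+2c_2\gamma^2q_t^2\,\Re\left(\frac{\widehat h(0)}{D(0)}+\frac{\widehat h(2i\omega)}{D(2i\omega)}e^{2i\omega t}\right).
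\]
Then $g(y_t)=2c_2\gamma^2q_t^2(1+\cos(2\omega t))+O(t^{-a})$. So $\cL y$ and $h*g(y)$ are both equal to $2c_2\gamma^2q_t^2\,\Re\big(\widehat h(0)+\widehat h(2i\omega)e^{2i\omega t}\big)+O(t^{-a})$, and again $\xi_t=O(t^{-a})$. In all cases $\lambda_t-\ell=\gamma y_t+o(q_t)$, which proves the result.\qed

\appendix

\section{Proof of Theorem~\ref{th:Hawkes}}
\label{sec:proof_Hawkes}

\noindent\textit{Step 1: reduction to a bounded $\Phi$.}
Let $b:=\|\lambda\|_\infty+2$. Replacing $\Phi$ by $\Phi\wedge b$ changes neither $\lambda$ nor the values of $\Phi$ near $\kappa\ell$. Build both particle systems by thinning the same Poisson measures, as in \cite{DFH}. They coincide on $[0,T]$ on the event that the truncated one satisfies $\sup_{t\leq T}|\lambda_{N,t}-\lambda_t|\leq1$. It is therefore enough to prove both items when $\Phi\leq b$.

Set $h(0)=0$, which does not affect \eqref{eq:Hawkes}, and define
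\[
\cM_t:=\sum_{j=1}^NZ^{j,N}_t-N\int_0^t\lambda_{N,s}\,\rmd s,\qquad \zeta_t:=\frac1N\int_0^th(t-s)\,\rmd\cM_s.
\]
Then $\cM$ is a martingale and $\lambda_N=\Phi(\kappa\ell+y+\Delta)$, where $\Delta:=\zeta+h*(\lambda_N-\lambda)$.

\medskip\noindent
\textit{Step 2: a pathwise estimate.}
Let $\|\cdot\|_{2,T}$ and $\|\cdot\|_{\infty,T}$ be the $L^2$ and supremum norms on $[0,T]$. We claim that there are $x_1,C_1>0$, independent of $N$ and $T$, such that
\begin{equation}
\label{eq:pathwise}
\|\zeta\|_{\infty,T}\leq x_1\quad\Longrightarrow\quad\|\Delta\|_{q,T}\leq C_1\|\zeta\|_{q,T}\ \text{ for }q\in\{2,\infty\}.
\end{equation}
By Lemma~\ref{lem:Wiener}(b), the inverse $W$ of $\delta_0-k$ is supported in $[0,\infty)$. Hence
\[
\Delta=W*\zeta+W*h*G,\qquad G:=g(y+\Delta)-g(y).
\]
Since $y_t\to0$ and $g'(0)=0$, there are $t_0,\rho>0$ such that $\|W\|\|h\|_1|G_t|\leq|\Delta_t|/2$ when $t\geq t_0$ and $|\Delta_t|\leq\rho$. On $[0,t_0]$ we have $|G|\leq C|\Delta|$, and Gr\"onwall's lemma gives $|\Delta_t|\leq|\zeta_t|+C\int_0^t|\zeta_s|\,\rmd s$ because $h$ is bounded. By Young's inequality, the conclusion of \eqref{eq:pathwise} thus holds for any $T$ such that $\|\Delta\|_{\infty,T}\leq\rho$.

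Let $x_1:=\rho/(4C_1+4)$ and suppose that $\|\zeta\|_{\infty,T}\leq x_1$. The function $|\Delta-\zeta|$ is continuous and vanishes at $0$. If it first reached $\rho/2$ at some $t\leq T$, we would have $\|\Delta\|_{\infty,t}\leq\rho$, and then $|\Delta_t-\zeta_t|\leq(C_1+1)x_1<\rho/2$. This is absurd. So $\|\Delta\|_{\infty,T}\leq\rho$, which proves \eqref{eq:pathwise}.

\medskip\noindent
\textit{Step 3: proof of (a).}
Let $f$ be deterministic and compactly supported, with $|f|\leq1$. The exponential supermartingale of $\cM$ and the inequality $e^f-1-f\leq f^2$ give
\begin{equation}
\label{eq:expmart}
\E\exp\left(\int_0^\infty f\,\rmd\cM\right)\leq\exp\left(Nb\int_0^\infty f(s)^2\,\rmd s\right).
\end{equation}
Take $f=\pm xh(t-\cdot)/C$ with $C$ large and $x\in(0,1]$. Markov's inequality yields $\PP(|\zeta_t|>x)\leq2e^{-Nx^2/(2C)}$ for every $t$.

Let $V(r)$ be the variation of $h$ on $(-\infty,r]$, and $V_\infty$ its total variation, which we may assume positive. Put $t_j=j/N$ and $f_j(s):=V(t_{j+1}-s)-V(t_j-s)$. Then $0\leq f_j\leq V_\infty$ and $\int f_j\leq V_\infty/N$. For $t\in[t_j,t_{j+1}]$ we have $|h(t-s)-h(t_j-s)|\leq f_j(s)$, so that
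\[
N|\zeta_t-\zeta_{t_j}|\leq\int_0^\infty f_j\,\rmd\cM+2bV_\infty.
\]
Applying \eqref{eq:expmart} to $f_j/V_\infty$, we get $\PP(\sup_{t\in[t_j,t_{j+1}]}|\zeta_t-\zeta_{t_j}|>x)\leq e^{3b-Nx/V_\infty}$. A union bound over $0\leq j\leq NT$ gives, with a new constant $C$,
\begin{equation}
\label{eq:noise}
\PP(\|\zeta\|_{\infty,T}>x)\leq CNTe^{-Nx^2/C},\qquad x\in(0,1],\ T\geq1.
\end{equation}
Since $|\lambda_N-\lambda|\leq|\Phi|_{Lip}|\Delta|$, item (a) follows from \eqref{eq:pathwise} and \eqref{eq:noise}.

\medskip\noindent
\textit{Step 4: proof of (b).}
As in \eqref{eq:Lu}, $\lambda_N-\ell=W*(\gamma\eta+\gamma\zeta+g(y+\Delta))$ on $[0,\infty)$. We have $|g(x)|\leq Cx^2$ on $\R$, and $\int_0^s\zeta_r\,\rmd r=N^{-1}(h*\cM)_s$ by Fubini's theorem. Therefore
\[
\sup_{s\leq t}\left|\int_0^s(\lambda_{N,r}-\ell)\,\rmd r\right|\leq C\left(\int_0^t|\eta_r|\,\rmd r+\frac{\|\cM\|_{\infty,t}}N+\|y\|_{2,t}^2+\|\Delta\|_{2,t}^2\right).
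\]
The first term is $o(\sqrt t)$ by assumption. The second is $O_\PP(\sqrt{t/N})$ by Doob's inequality. The third is $O(\log t)$ by Theorem~\ref{th:main}(b) and Lemma~\ref{lem:loc}. For the fourth, note that $\E\zeta_s^2\leq b\|h\|_2^2/N$, and that $\PP(\|\zeta\|_{\infty,t}\leq x_1)\to1$ by \eqref{eq:noise}. By \eqref{eq:pathwise}, this term is $O_\PP(t/N)$. As $t=o(N^2)$, the sum is $o_\PP(\sqrt t)$.

Up to a uniformly negligible error, the process in (b) is thus the martingale
\[
s\mapsto t^{-1/2}\Big(Z^{1,N}_{st}-\int_0^{st}\lambda_{N,r}\,\rmd r\Big).
\]
Its jumps have size $t^{-1/2}$. Its predictable bracket $t^{-1}\int_0^{st}\lambda_{N,r}\,\rmd r$ is continuous and tends to $\ell s$ in probability. By the martingale Central Limit Theorem \cite[Ch.~7, Th.~1.4]{EK}, these two properties imply convergence to $\sqrt\ell B$.\qed

\section{Auxiliary results}
\label{sec:aux}

\subsection{Inversion in convolution algebras}
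The next lemma collects classical theorems of Wiener, Paley--Wiener and Gelfand; see \cite[Ch.~2 and~4]{GLS}.

\begin{lemma}
\label{lem:Wiener}
\begin{enumerate}[label=(\alph*)]
\item Let $\nu\in\cA$ and let $F\subset\R$ be closed, with $\inf_{s\in F}|\widehat\nu(is)|>0$. Then there is $W\in\cA$ such that $\widehat W\widehat\nu=1$ on $iF$. For $F=\R$, this means $W*\nu=\delta_0$.
\item Let $k\in L^1(0,\infty)$ with $\widehat k\neq1$ on $\{\Re z\geq0\}$. Then the inverse of $\delta_0-k$ in $\cA$ is supported in $[0,\infty)$.
\item Let $a'>0$ and $e^{a't}k\in L^1(0,\infty)$, with $\widehat k\neq1$ on $\{-a'\leq\Re z\leq0\}$. Then the inverse $W$ of $\delta_0-k$ satisfies $\int(1\vee e^{a't})|W|(\rmd t)<\infty$.
\end{enumerate}
\end{lemma}

Item (a) is usually stated for $F=\R$. To reduce to that case, choose a smooth function $\beta\geq0$ on $i\R$, constant outside a compact set and zero on $iF$, such that $|\widehat\nu|^2+\beta$ is bounded away from $0$. Then take $\widehat W=\overline{\widehat\nu}/(|\widehat\nu|^2+\beta)$.

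\subsection{Two lemmas on scalar differential equations}

\begin{lemma}
\label{lem:KO}
Let $p\geq2$ be an integer, $\beta\neq0$ and $m\geq0$. Let $v$ be real, bounded and locally Lipschitz on $[S,\infty)$, with $|v'-\beta v^p|\leq|\beta|m^p/2$ a.e. Then, for $t>S$,
\[
|v_t|\leq\max\left\{m,\ \Big(\tfrac12|\beta|(p-1)(t-S)\Big)^{-1/(p-1)}\right\}.
\]
\end{lemma}

\begin{proof}
Suppose that $|v_t|>m$, and let $J$ be the connected component of $\{|v|>m\}$ containing $t$. The sign of $v$ is constant on $J$. So either $|v|'\geq|\beta||v|^p/2$ a.e.\ on $J$, or $|v|'\leq-|\beta||v|^p/2$ a.e.\ on $J$. In the first situation $J\supset[t,\infty)$ and $v$ is unbounded, which is excluded. In the second, $J\supset[S,t]$, and we integrate $(|v|^{1-p})'\geq|\beta|(p-1)/2$ over $[S,t]$.
\end{proof}

\begin{lemma}
\label{lem:ODE}
Let $P$ be a nonzero real polynomial and let $r\leq1$. Let $\zeta$ be real, bounded and locally Lipschitz on $[1,\infty)$, with $\zeta_t'=t^{-r}(P(\zeta_t)+o(1))$ a.e. Then $\zeta_t$ converges to a root of $P$.
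\end{lemma}

\begin{proof}
Suppose that $\liminf\zeta<\limsup\zeta$. Choose a nontrivial compact interval strictly between these values, on which $P$ does not vanish. For large $t$, $\zeta_t'$ has a fixed sign whenever $\zeta_t$ lies in this interval. It cannot then be crossed in both directions, a contradiction. So $\zeta$ converges, and the limit is a root of $P$ because $\int_1^\infty t^{-r}\,\rmd t=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
Z.~Agathe-Nerine. Long-term stability of interacting Hawkes processes on random graphs. {\em Electron. J. Probab.}, 28, 2023.

\bibitem{CN}
J.~Chover and P.~Ney. The non-linear renewal equation. {\em J. Analyse Math.}, 21:381--413, 1968.

\bibitem{CNW}
J.~Chover, P.~Ney, and S.~Wainger. Functions of probability measures. {\em J. Analyse Math.}, 26:255--302, 1973.

\bibitem{Cormier}
Q.~Cormier. A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions. {\em ArXiv e-print 2002.08649}, 2020.

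\bibitem{DFH}
S.~Delattre, N.~Fournier, and M.~Hoffmann. Hawkes processes on large networks. {\em Ann. Appl. Probab.}, 26(1):216--261, 2016.

\bibitem{DvG}
O.~Diekmann and S.~A. van Gils. Invariant manifolds for Volterra integral equations of convolution type. {\em J. Differential Equations}, 54:139--180, 1984.

\bibitem{DL}
C.~Duval and E.~Lu\c{c}on. Local stability and rates of convergence to equilibrium for the Nonlinear Renewal Equation; applications to Hawkes processes. {\em ArXiv e-print 2512.14214}, 2025.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz. {\em Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FS}
G.~Faye and A.~Scheel. Center manifolds without a phase space. {\em Trans. Amer. Math. Soc.}, 370:5843--5885, 2018.

\bibitem{Goldstein}
M.~I. Goldstein. Critical age-dependent branching processes: single and multitype. {\em Z. Wahrsch. Verw. Gebiete}, 17:74--88, 1971.

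\bibitem{GLS}
G.~Gripenberg, S.-O. Londen, and O.~Staffans. {\em Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{JSW}
G.~S. Jordan, O.~J. Staffans, and R.~L. Wheeler. Local analyticity in weighted $L^1$-spaces and applications to stability problems for Volterra equations. {\em Trans. Amer. Math. Soc.}, 274:749--782, 1982.

\bibitem{Londen}
S.-O. Londen. On the asymptotic behavior of the bounded solutions of a nonlinear Volterra equation. {\em SIAM J. Math. Anal.}, 5(6):849--875, 1974.

\bibitem{MMNN}
H.~Matsunaga, S.~Murakami, Y.~Nagabuchi, and N.~V. Minh. Center manifold theorem and stability for integral equations with infinite delay. {\em Funkcial. Ekvac.}, 58:87--134, 2015.

\bibitem{Ney}
P.~Ney. The asymptotic behavior of a Volterra-renewal equation. {\em Trans. Amer. Math. Soc.}, 228:147--155, 1977.

\bibitem{ST}
A.~Scheel and T.~Tao. Bifurcation to coherent structures in nonlocally coupled systems. {\em J. Dynam. Differential Equations}, 31:1107--1127, 2019.

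\bibitem{Schneider}
G.~Schneider. Error estimates for the Ginzburg--Landau approximation. {\em Z. Angew. Math. Phys.}, 45:433--457, 1994.

\bibitem{Vatutin}
V.~A. Vatutin. A new limit theorem for the critical Bellman--Harris branching process. {\em Math. USSR-Sb.}, 37:411--423, 1980.

\bibitem{VZ}
V.~Vergara and R.~Zacher. Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. {\em SIAM J. Math. Anal.}, 47(1):210--239, 2015.

\end{thebibliography}
\end{document}
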